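\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\DF{{\sf DF}}
\def\HF{{\sf HF}}
\def\U{{\sf U}}
\def\Ax#1{{\rm A}$_{#1}$}
\def\AxD#1{{\rm D}$_{#1}$}
\def\eps{\varepsilon}

\title{Markovian holonomy fields without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the two-dimensional Markovian holonomy fields of T.~L\'evy with no regularity assumption. On every graph, and for all constraints outside a single negligible set of conjugacy classes, such a field is given by the Driver--Sengupta formula for a unique convolution semigroup. The semigroups which occur are exactly those lifted from symmetric, conjugation-invariant L\'evy processes with continuous densities on the quotients of the structure group. For each of them we construct a field indexed by all rectifiable paths. Neither the restriction to graphs nor the negligible set can be removed. In particular, for every non-trivial compact Lie group there are distinct Markovian holonomy fields with the same partition functions, which answers a question of L\'evy in the negative.
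\end{abstract}

\maketitle

\section*{Introduction}

The finite-dimensional distributions of a Markov process can be read off its transition semigroup, whether or not the process is continuous in probability. This paper examines the corresponding statement for the Markovian holonomy fields introduced by T.~L\'evy in \cite{Levy}. Such a field attaches to each compact surface with a measure of area a process indexed by paths, with values in a compact Lie group $G$. It is invariant under area-preserving homeomorphisms, and it behaves well when a surface is cut along a closed curve.

The main theorems of \cite{Levy} concern fields which are also \emph{regular}, that is, continuous in several senses. A regular field determines a L\'evy process on $G$, every admissible L\'evy process arises in this way, and a regular discrete field extends from graphs to all paths. We are going to remove the assumption of regularity.

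\subsection*{The case of the line}

A $G$-valued process with independent and stationary increments need not be continuous in probability. A closed normal subgroup $N$ may be randomized instantly, while an ordinary L\'evy process runs on $G/N$. In all cases, the distribution of the process at finitely many times is a product of kernels, one for each interval.

On a surface, finite sets of times become graphs, and one expects the Driver--Sengupta formula, which has one factor for each face. This is no longer a restatement of the Markov property, for two reasons. The axioms allow one to cut only along disjoint simple curves, whereas the faces of a graph touch each other. Moreover, they describe each piece only up to its own gauge transformations, and so say nothing of the relative position of the pieces. In the absence of continuity, one cannot pull the faces apart and pass to a limit.

\subsection*{The classification and its limits}

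We prove three things.

First, the axioms alone force the Driver--Sengupta formula (Theorem~\ref{rigidity}). For every discrete Markovian holonomy field there are a unique convolution semigroup and a Haar-negligible set $B$ of conjugacy classes such that the formula holds on every graph of every surface, as long as no constraint lies in $B$. There is thus no exception on closed unmarked surfaces, nor when $G$ is finite.

Secondly, the semigroups which occur are described by the pairs $(N,X)$, where $N$ is a closed normal subgroup of $G$ and $X$ is a L\'evy process on $G/N$ with continuous densities, invariant by conjugation and by inversion. Each pair comes from a Markovian holonomy field indexed by all rectifiable paths (Theorem~\ref{existence} and Corollary~\ref{classification}). Hence every discrete field extends to all paths, after a modification on a negligible set of constraints.

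Thirdly, these statements are sharp. After Definition 3.1.2 of \cite{Levy}, L\'evy asks whether an arbitrary Markovian holonomy field is characterized by its masses. The answer is no for every $G\neq\{1\}$: we construct two fields which agree on all graphs and differ on every surface (Theorem~\ref{wild}). We also show that the set $B$ is needed (Proposition~\ref{exceptional}).

Two conjectures about regular fields follow along the way (Corollary~\ref{regularity}). L\'evy suggests, after \cite[Definition 3.2.8]{Levy}, that H\"older continuity of a discrete field implies continuous dependence on the areas; this dependence turns out to hold for every discrete field. Also, a stochastically continuous field is determined by its L\'evy process.

There is a variant of the axioms in which only oriented surfaces are used. The Driver--Sengupta formula holds for this variant too, with densities which we only know to be integrable. Our construction covers all continuous densities. We do not determine which discontinuous densities come from oriented fields.

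\subsection*{Organization}

Section~\ref{s:prelim} recalls the axioms and describes convolution semigroups. In Section~\ref{s:discrete} we classify discrete fields. The main step is to replace an edge by many parallel copies separated by holes with free boundary conditions: their holonomies are then both interchangeable and orthogonal, which forces them to be uniform. In Section~\ref{s:existence} we obtain irregular fields as limits of regular ones, by means of an estimate of the dependence on the constraints. Section~\ref{s:examples} contains the counterexamples.

\subsection*{Bibliography}

The formula is due to B.~Driver \cite{Driver} and A.~Sengupta \cite{Sengupta} for the Yang--Mills measure. Fields built on other semigroups appear in the work of S.~Albeverio, R.~H\o egh-Krohn and H.~Holden \cite{AHH}. After \cite{Levy}, the closest work is the memoir of F.~Gabriel \cite{Gabriel}. He classifies regular planar fields through a de Finetti theorem for braids, identifies the spherical part of a regular Markovian holonomy field, and conjectures that every regular field is one of those constructed by L\'evy. Free boundary conditions already play an important role in his argument. More recently, T.~Lemoine and E.~Nohra \cite{LN} have obtained the fields of admissible L\'evy processes as scaling limits of lattice gauge theories.

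For $N=G$, our construction extends the uniform measure on graphs, also called the Ashtekar--Lewandowski measure, to rectifiable paths on surfaces. Extensions to other classes of paths are due to J.~Baez and S.~Sawin \cite{BS} and to C.~Fleischhack \cite{Fleischhack}. Averaging over many displaced copies of an observable is a familiar device in loop quantum gravity, see \cite{LOST}. The counterexample of Theorem~\ref{wild} is modelled on the counting quasimorphisms of R.~Brooks \cite{Brooks}.

\section{Holonomy fields and semigroups}\label{s:prelim}

In this section we fix the terminology, list the results of \cite{Levy} which we use, and study convolution semigroups with no assumption on their dependence on time. Numbered references to \cite{Levy} are to the arXiv version.

\subsection{The axioms}

Let $G$ be a compact Lie group, not necessarily connected, with Haar probability measure $dx$ and a bi-invariant distance $d$. Surfaces are smooth and compact, and carry a smooth positive measure of area. \emph{Marks} are finitely many disjoint smooth simple closed curves in the interior. We call \emph{special curves} the marks and the components of the boundary. A set of \emph{constraints} $C$ assigns a conjugacy class to each oriented special curve, compatibly with inversion. We denote a class by any of its elements.

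Paths are rectifiable and taken up to reparametrization. A $G$-valued function $h$ on paths is \emph{multiplicative} if $h(c^{-1})=h(c)^{-1}$ and $h(c_1c_2)=h(c_2)h(c_1)$. A gauge transformation $j:M\to G$ replaces $h(c)$ by $j(\overline c)^{-1}h(c)j(\underline c)$, where $\underline c$ and $\overline c$ are the endpoints of $c$. The \emph{invariant $\sigma$-field} is generated by the continuous gauge-invariant functions of finitely many holonomies, or equivalently by those which involve only loops \cite[Lemma 2.1.5]{Levy}. By averaging test functions over the gauge group, we identify a measure on this $\sigma$-field with a gauge-invariant measure on the cylinder $\sigma$-field.

A \emph{Markovian holonomy field} \cite[Definition 3.1.2]{Levy} assigns a finite measure on multiplicative functions to each marked surface with constraints, subject to the following conditions.
\begin{itemize}
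\item[\Ax1.] Almost everywhere, $h(s)\in C(s)$ for each special curve $s$.
\item[\Ax2.] The measure depends measurably on $C$.
\item[\Ax3.] Integrating the constraint of a mark against $dx$ erases this mark.
\item[\Ax4.] A homeomorphism which respects areas, marks and constraints preserves the joint distribution of loops whose images are rectifiable.
\item[\Ax5.] The measure of a disjoint union is the product measure.
\item[\Ax6.] When a surface is split along a mark, the pull-back of its measure by the gluing map agrees on the invariant $\sigma$-field with the measure of the split surface. The new boundary inherits the constraint of the mark, squared if the mark is one-sided.
\item[\Ax7.] On a connected surface without marks, the integral of the total mass with respect to the constraint of any one boundary component is $1$.
\end{itemize}
The total masses are called \emph{partition functions}.

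A \emph{graph} has rectifiable edges, its faces are open disks, and it contains the special curves. A \emph{discrete} Markovian holonomy field \cite[Definition 3.2.1]{Levy} assigns a finite measure to each graph, on the multiplicative functions of its paths. It satisfies the analogues \AxD1--\AxD7 of the axioms above, and the axiom \AxD{I} of consistency under subdivision. Every Markovian holonomy field restricts to a discrete one \cite[Lemma 3.2.2]{Levy}. \emph{Oriented} fields are defined in the same way, with oriented surfaces and orientation-preserving maps only.

None of the following properties is assumed unless we say so. A field is \emph{stochastically continuous} if $h(c_n)\to h(c)$ in measure whenever $c_n\to c$ uniformly, with fixed endpoints and with convergence of the lengths. A discrete field is \emph{H\"older continuous} if, on each marked surface with constraints, the integral of $d(1,h(l))$ is at most a constant times $\sqrt t$ for all short enough simple loops $l$ bounding a disk of area $t$. It is \emph{continuously area-dependent} if the measure of a graph varies continuously with the areas of the faces. It is \emph{regular} if it has both properties and its masses are continuous in the constraints.

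\subsection{The Driver--Sengupta formula}

\begin{definition}
A \emph{semigroup} is a family $Q=(Q_t)_{t>0}$ of conjugation-invariant probability densities $Q_t:G\to[0,\infty]$ such that $Q_s*Q_t=Q_{s+t}$ everywhere. It is \emph{symmetric} if $Q_t(x^{-1})=Q_t(x)$. It has \emph{continuous densities} if each $Q_t$ is finite and continuous. It is \emph{admissible} if $Q_t(x)$ is finite, positive and continuous in $(t,x)$, and $Q_t(x)dx\to\delta_1$ as $t\to0$.
\end{definition}

On a graph with constraints $C$, let $\U_C$ be the following probability measure. The edges receive independent uniform values, except for one edge on each special curve $s$. The value of this edge is determined by $h(s)=w_sC(s)w_s^{-1}$, where the $w_s$ are further independent uniform variables. The choice of these edges does not matter. We set
\begin{equation}\label{DS}
\DF^Q_C(dh)=\prod_F Q_{|F|}(h(\partial F))\;\U_C(dh),
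\end{equation}
where $F$ runs over the faces and $|F|$ is the area of $F$. Whenever surfaces are not oriented, $Q$ is understood to be symmetric. We use the following facts from \cite{Levy}.
\begin{itemize}
\item[(L1)] The measures \eqref{DS} are consistent under subdivision (Proposition 4.3.4). The proof integrates edges out by means of the convolution identity. By Tonelli's theorem it applies to every semigroup.
\item[(L2)] If $Q$ is admissible, $\DF^Q$ is the restriction of a stochastically continuous oriented Markovian holonomy field $\HF^Q$. If $Q$ is also symmetric, no orientation is needed (Theorem 4.3.1 and its proof).
\item[(L3)] There is a Riemannian metric for which the special curves are geodesics. Each path is a limit, in the sense above, of piecewise geodesic paths which are no longer than it. Finitely many piecewise geodesic paths always lie in a graph with geodesic edges (Propositions 1.4.3, 1.2.12 and 1.4.8).
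\item[(L4)] A process indexed by paths which satisfies each multiplicativity relation almost surely can be realized on the space of multiplicative functions (Proposition 2.2.3).
\end{itemize}

\subsection{The structure of semigroups}

\begin{lemma}\label{structure}
Let $Q$ be a semigroup. There are a closed normal subgroup $N$, a conjugation-invariant L\'evy process $X$ on $G/N$ issued from $1$, and a possibly discontinuous homomorphism $z$ from $\mathbb R$ to the identity component of the centre of $G/N$, such that $Q_t(x)dx$ is the $N$-invariant lift of the distribution of $z_tX_t$.

If $Q$ is symmetric, one can take $z=1$. If moreover its densities are square-integrable, then $Q_t(x)$ is continuous in $(t,x)$.
\end{lemma}

\begin{proof}
Set $\nu_t=Q_t(x)dx$. For an irreducible representation $\rho$, Schur's lemma gives $\int\rho\,d\nu_t=\lambda_\rho(t)\,{\rm id}$. We have $\lambda_\rho(s+t)=\lambda_\rho(s)\lambda_\rho(t)$ and $|\lambda_\rho|\leq1$. Hence either $\lambda_\rho=0$ identically, or $|\lambda_\rho(t)|=e^{-c_\rho t}$ with $c_\rho\geq 0$.

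Let $\nu^\vee$ denote the image of $\nu$ by inversion. As $t\to0$, the Fourier coefficients of $\nu_t*\nu_t^\vee$ tend to $0$ or $1$, so that this measure converges to a central idempotent. By \cite{KI}, the limit is the Haar measure of a closed normal subgroup $N$. Since $\lambda_\rho\neq0$ exactly when $\rho$ is trivial on $N$, each $\nu_t$ is $N$-invariant. We may thus pass to the quotient and assume that $N=\{1\}$. A limit point $\nu$ of $\nu_t$ at $t=0$ then satisfies $\nu*\nu^\vee=\delta_1$, and is therefore a Dirac mass at a point of the centre $Z$.

Let $T$ be the identity component of $Z$. Choose irreducible representations $\rho_1,\ldots,\rho_r$ whose central characters restrict to a basis of the character group of $T$. Define $z_t\in T$ by $\rho_i(z_t)=\lambda_{\rho_i}(t)/|\lambda_{\rho_i}(t)|$, and translate $\nu_t$ by $z_t^{-1}$. The limit points are now Dirac masses in the finite group $Z\cap\bigcap_i\ker\rho_i$, whose order we call $m$. Since $\nu_t=\nu_{t/m}^{*m}$, each limit point is the $m$-th power of another one. Hence $\nu_t\to\delta_1$, and the $\nu_t$ are the marginals of a L\'evy process.

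If $Q$ is symmetric, $\lambda_\rho$ is real and $\lambda_\rho(t)=\lambda_\rho(t/2)^2\geq0$, so that $z=1$. Finally, $\sum_\rho(\dim\rho)^2\lambda_\rho(t)=\|Q_{t/2}\|_2^2$. When this is finite, the character expansion of $Q_t=Q_{t/2}*Q_{t/2}$ converges uniformly for $t$ bounded away from $0$.
\end{proof}

\begin{lemma}\label{approx}
Let $Q$ have continuous densities. There is a net of admissible semigroups $Q^\alpha$, symmetric if $Q$ is, such that $\|Q^\alpha_t-Q_t\|_\infty\to0$ for each $t>0$.
\end{lemma}

\begin{proof}
It suffices to approximate $Q$ at finitely many times. Assume first that $z=1$, so that each $\lambda_\rho$ is zero or an exponential function. The compound Poisson semigroup $\nu^\eps$ with jump measure $\eps^{-1}\nu_\eps$ has coefficients $\exp(t(\lambda_\rho(\eps)-1)/\eps)$, so $\nu^\eps_t\to\nu_t$ weakly as $\eps\to0$. Let $P$ be a symmetric admissible semigroup, for instance that of a Brownian motion which also makes uniform jumps at rate $1$. Then $(P_{\eta t}*\nu_t^\eps)_{t>0}$ is admissible. For each $t$, it converges uniformly to $Q_t$ as $\eps\to0$ and then $\eta\to0$.

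In general, Kronecker's theorem shows that $z$ can be approximated at finitely many times by a continuous central one-parameter subgroup of $G/N$. This lifts to a central one-parameter subgroup of $G$, because the adjoint representation is completely reducible. We translate the previous approximation by this lift.
\end{proof}

\section{Discrete Markovian holonomy fields}\label{s:discrete}

Throughout this section, $\DF$ is an arbitrary discrete Markovian holonomy field, oriented or not. Our goal is the following result.

\begin{theorem}\label{rigidity}
There is a unique semigroup $Q$ for which there exists a conjugation-invariant Borel set $B\subset G$ of Haar measure zero with the following property: on every graph of every marked surface,
\[
\DF_C=\DF^Q_C\qquad\text{whenever no value of $C$ lies in $B$.}
\]
Unless the field is only oriented, $Q$ is symmetric and has continuous densities.
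\end{theorem}

\subsection{Faces of infinite area}

A \emph{diagram} $K$ is a connected compact topological surface with a graph, marks, constraints and a positive area for each face. Here the marks are disjoint simple cycles of the graph in the interior of the surface. If $\DF$ is oriented, so are all diagrams.

A diagram can be realized with rectifiable edges, smooth marks and a smooth density. Two realizations are related by a homeomorphism which can be made area-preserving inside each face. Indeed, consider two atomless measures of equal finite mass and full support on a closed disk, which do not charge its boundary. By the Oxtoby--Ulam theorem \cite{OU}, they differ by a homeomorphism which fixes the boundary pointwise. Thus, by \AxD4, the field attaches to $K$ a well-defined gauge-invariant measure $\mu_K$ on the values of the edges.

Suppose that disjoint two-sided simple cycles $l_1,\ldots,l_k$, which avoid the special curves, cut $K$ into pieces $K_i$. If $f_i$ is a bounded gauge-invariant function on $K_i$, then \AxD3, \AxD6 and \AxD5 give
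\begin{equation}\label{cut}
\mu_K\Big(\prod_if_i\Big)=\int_{G^k}\prod_i\mu_{K_i,y}(f_i)\,dy,
\end{equation}
where $y$ denotes the constraints on the cuts.

Let $q_t(x)$ be the mass of a disk with one face of area $t$ and with boundary constraint $x$. By \AxD{I}, it does not depend on the number of edges. By \AxD2 and \AxD7, $q_t$ is a probability density. We set $q_\infty=1$.

Let us call a face \emph{regular} if its boundary is a simple cycle which avoids the special curves. From now on, regular faces are allowed to have infinite area, with the following meaning. Replace each infinite face by a \emph{plug}, that is, an unmarked sphere with at least two holes, carrying a graph and finite areas, and attached along one of its boundary components. Call the other components \emph{free}, and integrate their constraints against the Haar measure. Then $\mu_K$ is defined as the marginal of the resulting measure on the edges of $K$.

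\begin{lemma}\label{infinite}
The measure $\mu_K$ is finite and does not depend on the plugs. Moreover:

1. If $K'$ is obtained by giving infinite area to a regular face $F$ of $K$, then $\mu_K=q_{|F|}(h(\partial F))\,\mu_{K'}$.

2. If $K'$ subdivides $K$, the areas being added in $(0,\infty]$, then $\mu_K$ is the image of $\mu_{K'}$ by restriction.

3. If an infinite face $F$ shares an edge with another infinite face, then $\int\chi(h(\partial F))\,d\mu_K=0$ for every non-trivial irreducible character $\chi$.
\end{lemma}

\begin{proof}
By \AxD6 and \AxD5, the mass of a diagram is the product of the masses of the pieces obtained by splitting it along all its marks. By \AxD7, a piece with a free boundary component contributes $1$, whatever its other constraints. In particular, $\mu_K$ is finite.

Let $F$ be a regular face. Plug the other infinite faces, and let $K_1$ be the complement of $F$. For a gauge-invariant function $f$ of the edges of $K$, formula \eqref{cut} reads
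\[
\mu_K(f)=\int_G\mu_{K_1,x}(f)\,m(x)\,dx,
\]
where $x$ is the class of $h(\partial F)$ and $m(x)$ is the mass of what fills $F$. We have $m=q_{|F|}$ if $F$ has finite area, and $m=1$ for every plug. This proves the independence of the plugs, and assertion 1.

In assertion 2, the part of $K'$ contained in an infinite face of $K$ becomes a plug when its own infinite faces are plugged. The assertion thus follows from \AxD{I}.

In assertion 3, split $K_1$ along its marks. The piece bounded by $\partial F$ has a free boundary component, so the mass of $\mu_{K_1,x}$ does not depend on $x$. The integral is therefore a multiple of $\int_G\chi(x)dx=0$.
\end{proof}

\subsection{Parallel edges}

\begin{proposition}\label{parallel}
Let $e$ be an edge of $K$ with distinct endpoints which separates two infinite faces. Then $\mu_K$ is the product of the Haar measure for $h(e)$ and of a measure for the other edges.
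\end{proposition}

\begin{proof}
Let $K_n$ be obtained by replacing $e$ by $n$ parallel edges $e_1,\ldots,e_n$ with the same endpoints, the $n-1$ new faces being infinite. If we erase all these edges but one, we find $K$ again. If we erase all but $e_i$ and $e_j$, these bound an infinite face adjacent to another one.

Let $\rho$ be a non-trivial irreducible unitary representation. By assertions 2 and 3 of Lemma~\ref{infinite},
\[
\int{\rm Tr}\big(\rho(h(e_j))^*\rho(h(e_i))\big)\,d\mu_{K_n}=0\qquad(i\neq j).
\]
Hence the average $R_n=\frac1n\sum_i\rho(h(e_i))$ satisfies, in Hilbert--Schmidt norm,
\[
\int\|R_n\|^2\,d\mu_{K_n}=\frac{\mu_K(1)\dim\rho}{n}.
\]
Now let $f$ be a bounded function of the edges other than $e$. By assertion 2, applied once for each $e_i$,
\[
\int f\,\rho(h(e))\,d\mu_K=\int f\,R_n\,d\mu_{K_n}.
\]
The right-hand side tends to $0$ by the Cauchy--Schwarz inequality. The left-hand side is thus zero, and the Peter--Weyl theorem concludes the proof.
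\end{proof}

\subsection{Collars}

The faces which touch a special curve cannot be cut out. We enclose them in small neighbourhoods.

A \emph{collar} of a special curve $s$ is a union $A$ of closed faces which forms a tubular neighbourhood of $s$, and has the following form. Call \emph{rim} the one or two cycles which make up $\partial A\setminus s$. Each edge of $A$ lies on $s$, lies on the rim, or is a \emph{rung} joining $s$ to the rim. Each face of $A$ has a simple boundary, made of two rungs, one edge of the rim and at most one edge of $s$.

A diagram is \emph{collared} if no edge is a loop, the special curves have pairwise disjoint collars, and each face outside the collars is regular and has an edge which lies in no collar. We call these faces \emph{outer}. Every diagram with finite areas has a collared subdivision: take the second barycentric subdivision, and draw rims close to the special curves, crossing once each edge which leaves them. Each original face then contains an outer face. The areas of the faces of the collars can therefore be prescribed, provided they are small enough.

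Given a collar $A$, with its areas, and $x\in G$, close each cycle of the rim with an infinite face and put the constraint $x$ on $s$. We denote the measure of this diagram by $\kappa_{A,x}$. By the beginning of the proof of Lemma~\ref{infinite}, it is a probability measure.

\begin{proposition}\label{factor}
For every collared diagram $K$, with collars $A_s$ and arbitrary constraints $C$,
\begin{equation}\label{eq:factor}
\mu_K(dh)=\prod_{F\text{ outer}}q_{|F|}(h(\partial F))\ \bigotimes_s\kappa_{A_s,C(s)}\otimes\bigotimes_{e\text{ in no collar}}dh(e).
\end{equation}
\end{proposition}

\begin{proof}
By assertion 1 of Lemma~\ref{infinite}, we may assume that all outer faces are infinite. By Proposition~\ref{parallel}, the edges which lie in no collar are then uniform, independent of each other and independent of the collars.

The collars have no common vertex. Their joint distribution, which is gauge-invariant, is thus determined by the integrals of the products $\prod_sf_s$, where $f_s$ is a gauge-invariant function on $A_s$. Cut along the rims and apply \eqref{cut}. Each piece other than a collar has no mark and has a free boundary component, so it contributes $1$. Each cut borders exactly one collar, so the integral factorizes. By \eqref{cut} again, the factor corresponding to $s$ is $\kappa_{A_s,C(s)}(f_s)$.
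\end{proof}

Under the tensor product in \eqref{eq:factor}, the holonomy of each outer face is uniform. Hence the formula is not affected if the $q_t$ are modified on negligible sets.

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Consider the sphere with two vertices, three edges joining them, and faces of areas $s$, $t$ and $\infty$. There is no collar. Comparing \eqref{eq:factor} before and after erasing the edge between the two finite faces, we find $q_s*q_t=q_{s+t}$ almost everywhere. Set $Q_t=q_{t/2}*q_{t/2}$. Then $Q_t=q_t$ almost everywhere and, at every point,
\[
Q_s*Q_t=(q_{s/2}*q_{t/2})*(q_{s/2}*q_{t/2})=Q_{s+t}.
\]
So $Q$ is a semigroup. If the field is not merely oriented, \AxD4 applied to a reflection of the disk shows that $q_t$ is symmetric. The mass of a sphere with two faces of area $t$ is then $\int q_t^2$. As this mass is finite, $Q$ has continuous densities.

For a collar $A$ of a curve $s$, set
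\[
\kappa^Q_{A,x}=\prod_{F\subset A}Q_{|F|}(h(\partial F))\,\U_x(dh),
\]
where $\U_x$ constrains only $s$. The integral $\int\kappa_{A,x}dx$ is the measure of a diagram without special curves. This diagram is obtained by unmarking $s$ if $s$ is a mark, and by closing $s$ with an infinite face if $s$ is a boundary component. All its faces are regular, so that Proposition~\ref{factor} gives
\[
\int_G\kappa_{A,x}\,dx=\prod_{F\subset A}Q_{|F|}(h(\partial F))\bigotimes_edh(e)=\int_G\kappa^Q_{A,x}\,dx.
\]
By \AxD1 and \AxD2, the two families disintegrate the same measure with respect to the class of $h(s)$. Hence $\kappa_{A,x}=\kappa^Q_{A,x}$ outside a negligible invariant Borel set of values of $x$. Let $B$ be the union of these sets over the countably many collars with rational areas, $s$ being taken with either orientation.

Now consider a graph on a connected surface, with no constraint in $B$. Choose a collared subdivision whose collars have rational areas. On this subdivision, \eqref{eq:factor} is exactly \eqref{DS}. By \AxD{I} and (L1), the same equality holds on the original graph. Axiom \AxD5 takes care of disconnected surfaces.

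Finally, any semigroup with the stated property agrees with $q$ almost everywhere. It is then determined everywhere by $Q_t=Q_{t/2}*Q_{t/2}$.
\end{proof}

\subsection{Consequences for regular fields}

\begin{corollary}\label{regularity}
1. Unless it is only oriented, $\DF$ is continuously area-dependent.

2. Assume that $\DF$ is H\"older continuous, or that it is the restriction of a stochastically continuous field. Then $Q_t(x)dx\to\delta_1$ as $t\to0$, and $\DF=\DF^Q$ for all constraints.

In particular, a stochastically continuous field is determined by its L\'evy process, and a H\"older continuous discrete field which is not merely oriented is regular.
\end{corollary}

\begin{proof}
1. Choose a collared subdivision, keep the areas of the collars fixed, and let the outer faces absorb the variation of the areas. The claim follows from \eqref{eq:factor}, with $Q$ in place of $q$, and from the last assertion of Lemma~\ref{structure}.

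2. Fix a marked surface with constraints. Under either assumption, the holonomy around a small circle through a fixed point tends to $1$ in measure with the radius. The same holds for a flat triangle or trapezoid which collapses onto a fixed vertex or side. Indeed, its boundary converges to a constant loop or to a loop $ee^{-1}$; in the H\"older case, one cuts it instead into a bounded number of cells of short perimeter. By dominated convergence, these facts remain true when some boundary components are free. In a disk with free boundary, a circle enclosing an area $t$ has holonomy of density $Q_t$, by \eqref{cut}. Hence $Q_t(x)dx\to\delta_1$.

We must prove that $\kappa_{A,x}=\kappa^Q_{A,x}$ for every $x$. Realize $A$ as a flat annulus or M\"obius band with straight rungs, and attach fixed plugs to it. The points within distance $\eps$ of $s$ form a thinner collar $A^\eps$, of the same combinatorial type. Apply Proposition~\ref{factor} to this subdivision. It shows that $\kappa_{A,x}$ is obtained from $\kappa_{A^\eps,x}$ by drawing independently the outer parts of the rungs, which are uniform, and the holonomies of the faces $F$ of $A\setminus A^\eps$, which have densities $Q_{|F|}$. These variables determine the edges of the rim of $A$. By (L1), $\kappa^Q_{A,x}$ is obtained from $\kappa^Q_{A^\eps,x}$ by the same Markov kernel $P_\eps$. Thus
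\begin{equation}\label{thin}
(\kappa_{A,x}-\kappa^Q_{A,x})(f)=(\kappa_{A^\eps,x}-\kappa^Q_{A^\eps,x})(P_\eps f).
\end{equation}
If $f$ is Lipschitz, the functions $P_\eps f$ are uniformly bounded and uniformly Lipschitz, because $d$ is bi-invariant.

Under $\kappa_{A^\eps,x}$, the holonomies of the faces tend to $1$, by the previous discussion. They also do so under $\kappa^Q_{A^\eps,x}$, where they have densities $Q_{|F|}$. Since $s$ generates the fundamental group of the collar, the configurations with trivial facial holonomies and with $h(s)$ in the class of $x$ form a single gauge orbit. Both measures therefore converge weakly to the invariant probability measure of this orbit, and \eqref{thin} tends to $0$.

The final assertions follow from (L3), and from the continuity in $C$ of the mass of \eqref{DS} when the densities are continuous.
\end{proof}

\section{A Markovian holonomy field for each semigroup}\label{s:existence}

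We now prove the converse of Theorem~\ref{rigidity}. The extension theorem of \cite{Levy} does not apply, since the holonomy of a small loop need not be close to $1$.

\begin{theorem}\label{existence}
Let $Q$ be a semigroup with continuous densities. There is an oriented Markovian holonomy field whose restriction to every graph, for all constraints, is $\DF^Q$. If $Q$ is symmetric, there is a Markovian holonomy field with this property.
\end{theorem}

We will take a limit of regular fields along an ultrafilter. Such limits do not in general preserve measurability or commute with integrals, so that \Ax2, \Ax3 and \Ax7 require an estimate.

\subsection{Moving a constraint}

\begin{lemma}\label{move}
Fix a marked surface $M$, a metric as in {\rm(L3)}, a compact set $S\subset M$ with empty interior and a number $\Lambda>0$. There are positive numbers $t_1,\ldots,t_r$ and $k$ such that the following holds for every admissible semigroup $Q$.

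Set $\Phi(y_1,\ldots,y_r)=\prod_iQ_{t_i}(y_i)$, and let $\omega$ be the modulus of continuity of $\Phi$ for the sum of the distances. Let $c_1,\ldots,c_m$ be paths in $S$ of total length at most $\Lambda$. Let $f=\varphi(h(c_1),\ldots,h(c_m))$, where $\varphi:G^m\to[-1,1]$ is $1$-Lipschitz in each variable. Suppose that $C$ and $C'$ differ only on one special curve $s$, where they take values $x$ and $x'$ with $d(x,x')\leq\delta$. Then
\[
|\HF^Q_C(f)|\leq\|\Phi\|_\infty,\qquad
|\HF^Q_C(f)-\HF^Q_{C'}(f)|\leq k\delta\|\Phi\|_\infty+\omega(2\delta).
\]
\end{lemma}

\begin{proof}
In each component of the complement of the special curves, choose a closed geodesic triangle $D_i$ disjoint from $S$, and let $t_i$ be its area. For each special curve $s$, choose a smoothly embedded strip $[0,1]^2$, with coordinates $(u,v)$, as follows. If $s$ is a mark, the ends $\{v=0\}$ and $\{v=1\}$ lie on sides of the triangles, and $\{v=1/2\}$ lies on $s$. If $s$ is a boundary component, one end lies on $s$ and the other on a side of a triangle. The strip meets the triangles and the special curves nowhere else. Extend $u$ to a Lipschitz function on $M$, and let $k$ exceed $\Lambda$ times its Lipschitz constant, for every $s$.

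By (L2) and (L3), we may replace the $c_i$ by piecewise geodesic paths which avoid the triangles and have total length at most $\Lambda$. Take a graph with geodesic edges which contains them, and in which each $D_i$ is a face. Let $\sigma_u$ be the segment $\{u\}\times[0,1]$ of the strip. By the area formula, the set of $u$ such that the paths meet $\sigma_u$ at most $k$ times in all has positive measure. By Sard's theorem, we can choose $u$ in this set so that $\sigma_u$ avoids the vertices and is transverse to the edges. Add to the graph $\sigma_u$ and a nearby segment $\sigma_{u'}$.

The region between these segments is cut into quadrilateral faces by successive edges $e_0,\ldots,e_p$, which we orient from $\sigma_u$ to $\sigma_{u'}$. The paths traverse these edges at most $k$ times in all. Exactly one of them, say $e_j$, lies on $s$. Let $b_i$ be the edge of $\sigma_{u'}$ which goes from $e_{i-1}$ to $e_i$.

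Orient and base $s$ so that $e_j$ is its last edge. Realize $\U_C$ with $h(e_j)$ determined by $h(s)=wxw^{-1}$. Define $n_0,\ldots,n_p$ by
\[
n_j=wx'x^{-1}w^{-1},\qquad n_i=h(b_i)\,n_{i-1}\,h(b_i)^{-1}\quad(1\leq i\leq p).
\]
Set $h'(e_i)=n_ih(e_i)$, and $h'=h$ on the other edges. Then $h'(s)=wx'w^{-1}$. The $n_i$ depend only on $w$ and on the $h(b_i)$, so the variables $h'(e_i)$, $i\neq j$, are still uniform and independent of the remaining data. Hence $h'$ has distribution $\U_{C'}$.

By construction, $h$ and $h'$ give the same holonomy, up to conjugation, to each quadrilateral. Therefore the product $W$ of the factors $Q_{|F|}(h(\partial F))$ over the faces other than the $D_i$ is the same for $h$ and $h'$. Since $d(1,n_i)\leq\delta$, passing from $h$ to $h'$ changes $f$ by at most $k\delta$, and $\Phi(h(\partial D_1),\ldots,h(\partial D_r))$ by at most $\omega(2\delta)$.

As $\HF^Q_C(f)=\int f\,\Phi\,W\,d\U_C$, it remains to see that $\int W\,d\U_C=1$. Choose a spanning forest of the dual graph which is rooted at the $D_i$ and crosses no special curve. Integrate over the corresponding edges, starting from the roots. At each step, the edge occurs exactly once in the remaining product, and its factor integrates to $1$.
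\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{existence}]
Let $(Q^\alpha)$ be the net of Lemma~\ref{approx}, and fix an ultrafilter on its index set which contains all the tails. Consider a marked surface and a Lipschitz function $f$ of the holonomies of finitely many paths. The union of these paths has empty interior. Apply Lemma~\ref{move} to the functions $F_\alpha(C)=\HF^{Q^\alpha}_C(f)$. The times $t_i$ do not depend on $\alpha$, and $Q^\alpha_{t_i}$ converges uniformly to a continuous function. Hence the $F_\alpha$ are eventually uniformly bounded, and
\[
\lim_{\delta\to0}\ \lim_\alpha\ \sup_{d(C,C')\leq\delta}|F_\alpha(C)-F_\alpha(C')|=0.
\]
The space of constraints is compact. Along the ultrafilter, $F_\alpha$ therefore converges \emph{uniformly} to a continuous function of $C$.

By the Riesz representation theorem, these limits define a consistent, gauge-invariant family of finite-dimensional distributions. They satisfy the multiplicativity relations, so by (L4) they define a finite measure on multiplicative functions.

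Axiom \Ax2 follows from the continuity in $C$ and a monotone class argument. Axioms \Ax3 and \Ax7 pass to the limit by uniform convergence. Axioms \Ax1, \Ax4, \Ax5 and \Ax6 amount to identities between finitely many integrals of continuous functions of finitely many holonomies. They pass to the limit because the same ultrafilter is used on all surfaces. Finally, on a graph, the densities in \eqref{DS} converge uniformly, and the limit is $\DF^Q$.
\end{proof}

Let us call two Markovian holonomy fields, discrete or not, \emph{equivalent} if they agree on all graphs for all constraints with values outside some negligible subset of $G$. Theorems~\ref{rigidity} and~\ref{existence} and Lemma~\ref{structure} combine into the following statement.

\begin{corollary}\label{classification}
Every discrete Markovian holonomy field is equivalent to a Markovian holonomy field indexed by all paths. The equivalence classes are in bijection with the pairs $(N,X)$, where $N$ is a closed normal subgroup of $G$, and $X$ is the distribution of a L\'evy process on $G/N$ issued from $1$, invariant by conjugation and by inversion, with a continuous density at each positive time.
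\end{corollary}

For $N=G$, we have $Q_t=1$. Thus the uniform discrete field of \cite[Proposition 3.2.3]{Levy} is the restriction of a Markovian holonomy field.

\section{Fields with the same partition functions}\label{s:examples}

In this last section, we show that equivalent fields may differ in two ways: on loops which lie in no graph, and at exceptional constraints.

\subsection{Loops which lie in no graph}

\begin{theorem}\label{wild}
Assume that $G\neq\{1\}$, and let $Q$ be admissible. There is a Markovian holonomy field, oriented if $Q$ is not symmetric, which agrees with $\HF^Q$ on every graph for all constraints, and differs from $\HF^Q$ on every surface. In particular, the two fields have the same partition functions.
\end{theorem}

An \emph{eight} is a path $w=ab$, where $a$ and $b$ are simple loops which have only their base point in common. Its \emph{size} is the least area of a disk bounded by $a$ or by $b$, and is infinite if there is no such disk. The inverse of $w$ is a different eight of the same size. An \emph{occurrence} of $w$ in a path $c$ is a triple of times $s<t<u$ such that $c$ traces $a$ on $[s,t]$ and $b$ on $[t,u]$.

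\begin{lemma}\label{overlap}
Given a path, each time belongs to $(s,u)$ for at most two occurrences $(s,t,u)$ of eights.
\end{lemma}

\begin{proof}
An occurrence is determined by its middle time $t$, since $s$ and $u$ are the previous and next visits of $c(t)$. Consider two occurrences with $t<t'$, and suppose that $t'<u$. The point $c(t')$ is visited only once during $[s,u]$, so $s'<s$ and $u<u'$. Then $c(t)$ is a second multiple point of the eight traced on $[s',u']$, which is impossible. Hence $u\leq t'$ and, symmetrically, $t\leq s'$. The intervals $[t,u)$ are thus pairwise disjoint, and so are the intervals $(s,t]$.
\end{proof}

In particular, the lengths of the occurrences in a path have a finite sum. Since short eights have small size, only finitely many occurrences have size above a given positive number. A path in a graph has finitely many occurrences in all, because the simple loops of a graph cannot be arbitrarily short.

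\begin{proof}[Proof of Theorem~\ref{wild}]
Let $h$ be distributed according to $\HF^Q$, and let $n\geq1$. Attach to each eight $w$ a random label $\xi_w$, which is uniform on $G$ with probability $1/n$ and equal to $1$ otherwise. We take these labels independent of $h$ and of each other, except that $\xi_{w^{-1}}=\xi_w^{-1}$.

Given a path $c$, list in order the occurrences of eights $w_1,\ldots,w_m$ of size larger than $e^{-n^2}$. Cut $c$ at their middle times, so that $c=c_0\cdots c_m$, and set
\[
h_n(c)=h(c_m)\,\xi_{w_m}\cdots h(c_1)\,\xi_{w_1}\,h(c_0).
\]
The distribution of $h_n$ is gauge-invariant, because that of each label is invariant by conjugation. We have $h_n(c^{-1})=h_n(c)^{-1}$. By Lemma~\ref{overlap}, at most two occurrences straddle the junction of a concatenation $cc'$. Hence
\begin{equation}\label{defect}
h_n(cc')=h_n(c')h_n(c)
\end{equation}
for all labels outside a set of probability $2/n$.

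Let $\varphi:G^p\to[-1,1]$ be $1$-Lipschitz in each variable, and evaluate it on the values of $h_n$ along $p$ given paths. For fixed labels, the result is a function of the values of $h$ on the pieces of these paths, and it is $1$-Lipschitz in each of them. Neither the union nor the total length of the pieces depends on $n$. By Lemma~\ref{move}, the integrals of these functions are equicontinuous in $C$ as $n$ varies. They thus converge uniformly along a fixed non-principal ultrafilter on the integers. By \eqref{defect} and (L4), the limits define measures $\HF'$ on multiplicative functions.

A path in a graph involves a number of labels which is bounded independently of $n$, and these all equal $1$ with probability tending to $1$. So $\HF'$ agrees with $\HF^Q$ on graphs, which gives \Ax1 and \Ax7. Axioms \Ax2 and \Ax3 follow as in the proof of Theorem~\ref{existence}, since the labels do not depend on the marks or the constraints.

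For the remaining axioms, consider a continuous gauge-invariant function of the values of $h_n$ on finitely many loops. Its average over the labels is a continuous gauge-invariant function of the values of $h$ on finitely many subpaths of these loops. It can be expressed through loops concatenated from these subpaths, and we may apply the axioms of $\HF^Q$ to it. An area-preserving homeomorphism preserves occurrences and sizes, which gives \Ax4. Distinct connected components have independent labels, which gives \Ax5.

For \Ax6, let $\psi$ be the gluing map, and measure lengths on the split surface with a metric pulled back by $\psi$. Locally, $\psi$ is an area-preserving embedding. Hence there is $\tau>0$ such that a path of length less than $\tau$ is an eight if and only if its image is, and then the two have the same size. Moreover, distinct eights of length less than $\tau$ have distinct images. Indeed, an eight is not contained in the mark, so two of its lifts agree at some time, and then at all times by local injectivity. We may thus give to each short eight the label of its image. Now fix finitely many loops on the split surface. They and their images contain finitely many occurrences of length at least $\tau$, whose labels all equal $1$ with probability $1-O(1/n)$. On this event, inserting the labels commutes with pulling back by $\psi$. Hence \Ax6 holds in the limit.

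It remains to distinguish $\HF'$ from $\HF^Q$. In a chart of any surface, take circles $\gamma_j$ of radius $2^{-j}$, all internally tangent at one point, and consider the rectifiable loops
\[
l_k=\gamma_k\gamma_{k+1}\gamma_{k+2}\cdots.
\]
Under $\HF^Q$, the holonomy $h(l_k)$ tends to $1$ in measure as $k\to\infty$, by stochastic continuity. On the other hand, fix $k$. Each eight $\gamma_j\gamma_{j+1}$ with $j\geq k$ occurs exactly once in $l_k$, and its inverse does not occur. The number of these eights with size larger than $e^{-n^2}$ is of order $n^2$. With probability tending to $1$, one of them receives a uniform label, and $h_n(l_k)$ is then uniform. So, under $\HF'$, the distribution of $h(l_k)$ is a multiple of the Haar measure for every $k$. The common mass of the two measures is positive, and the conclusion follows.
\end{proof}

\subsection{Exceptional constraints}

\begin{proposition}\label{exceptional}
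Let $G\neq\{1\}$ be connected, and let $Q$ be its heat kernel. There is a discrete Markovian holonomy field which has the same partition functions as $\DF^Q$ for all constraints, and for which the set $B$ of Theorem~\ref{rigidity} must contain $1$.
\end{proposition}

\begin{proof}
Call a special curve \emph{exceptional} if its constraint is $1$, or if it is a one-sided mark whose constraint has square $1$. Start from $\DF^Q$. Give a new independent uniform value to each edge which has an endpoint on an exceptional curve without lying on that curve.

This changes neither the masses nor the holonomies of the special curves, so \AxD1 and \AxD7 hold. Axioms \AxD2, \AxD4 and \AxD5 are clear. Axiom \AxD3 holds because $\{x:x^2=1\}$ is a proper analytic subset of $G$, hence negligible. Splitting along a mark matches the resampled edges bijectively, and integration over these edges preserves gauge invariance, whence \AxD6. In a subdivision, an edge is resampled if and only if at least one of its parts is, whence \AxD{I}.

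Now take a disk with boundary constraint $1$, cut by a chord into two faces of area $t$. Under the new field, the holonomy of either face is uniform. Under $\DF^Q$, it has the non-constant density $Q_t^2$.
\end{proof}

\end{document}
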